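\documentclass[10pt, a4paper, twoside]{amsart}
\usepackage{amsthm,amsmath,amssymb,microtype}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\it Remark}

\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\kb{\overline{k}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}

\title[Symmetric powers of Fano threefolds]
{Symmetric powers of Fano threefolds with the Hilbert property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, over a suitable number field, all sufficiently large symmetric powers of a smooth Fano threefold have the Hilbert property.
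This includes every smooth sextic double solid, although potential density is open for the threefold itself.
The same conclusion holds for rationally connected threefolds birational to a conic bundle, a del Pezzo fibration or a genus one fibration.
\end{abstract}
\maketitle

\section{Introduction}
A variety $V$ over a number field $K$ has the {\it Hilbert property} if, for any finitely many generically finite dominant morphisms $Z_{j}\rightarrow V$ of degree at least two, the points of $V(K)$ which lift to no $Z_{j}(K)$ are Zariski dense.
This is a birational property, and it is stronger than the density of $V(K)$.
The conjectures of Campana \cite{C} and Corvaja-Zannier \cite{CZ} predict that every rationally connected variety acquires it over a finite extension.

In dimension three, even potential density is not fully understood.
It holds for smooth Fano threefolds other than sextic double solids, by Harris-Tschinkel \cite{HaT} and Bogomolov-Tschinkel \cite{BT}.
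Cheltsov-Tschinkel \cite{CT} recently proved it for certain smooth sextic double solids, forming a family of codimension three.
It is also open in general for conic bundles and for del Pezzo fibrations of degree one.

The symmetric powers $X^{(n)}=X^{n}/S_{n}$ of such threefolds are rationally connected, so the conjectures apply to them too.
Hassett-Tschinkel studied symmetric powers of K3 surfaces \cite{HT1}, and they proved potential density for the symmetric square of a sextic double solid \cite{HT2}.
Bartsch-Javanpeykar-Levin \cite{BJL} established potential density and the potential weak Hilbert property for $(\Gamma\times\P^{1})^{(n)}$, where $\Gamma$ is a curve of genus at most $n$.
Neither method gives the Hilbert property for the varieties above, because the points obtained come from a single generically finite cover.

In this paper, we prove the conjectured Hilbert property for $X^{(n)}$, over one number field and for all large $n$, whenever $X$ is a rationally connected threefold birational to a conic bundle (Section \ref{C1}), to a del Pezzo or genus one fibration (Section \ref{C2}), or to a smooth Fano threefold (Section \ref{C3}).
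No generality assumption is made on $X$.
For smooth Fano threefolds, we also obtain potential density of $X^{(n)}$ for all $n\notin\{1,3,5,7\}$.

Each construction starts from a family of rational or elliptic surfaces mapping to $X$, on whose general member any given cover of $X$ stays connected.
The parameter space may have few rational points, but it has many points of large degree $n$, and we use the Weil restrictions of the corresponding surfaces.
For sextic double solids, the elliptic surfaces are those of \cite{BT,CT}.
The results do not decide potential density for $X$ itself.
They also leave open the rationally connected threefolds which are birational only to singular Fano Mori fiber spaces and admit no genus one fibration.

Throughout, $k$ is a number field, $\kb\subset \C$, and $X$ is a smooth projective threefold over $k$.
Varieties are geometrically integral.
We replace $k$ by a finite extension whenever this is needed to define finitely many geometric data.

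\section{Construction I}\label{C1}
By a {\it family of surfaces} on $X$ we mean a smooth surjective morphism $W\rightarrow M$ of smooth quasi-projective varieties with geometrically irreducible fibers, together with a dominant morphism $e\colon W\rightarrow X$ such that $\dim e(W_{m})=2$ for all $m$.
Following the terminology of Koll\'ar \cite{K2} for curves, we call the family {\it Lefschetz} if, for every dense open $V\subset X_{\C}$ and every connected finite \'etale cover $V'\rightarrow V$, the scheme $W_{m}\times_{X}V'$ is non-empty and connected for general $m\in M(\C)$.
In checking this, one may shrink $V$ and assume that the cover is Galois.

Our first task is to find enough closed points on $M$.
A point of an abelian variety is {\it non-degenerate} if its multiples are Zariski dense.
By Poincar\'e reducibility, this means that no non-zero endomorphism kills it.
We need a variant of the specialization theorems of N\'eron, Serre and Noot \cite{S,N}, proved by the same method.

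\begin{lem}\label{lspec}
Let $P$ be a normal variety over a number field, $\cA\rightarrow P$ an abelian scheme, and $s$ a section which is non-degenerate on the generic fiber $\cA_{\eta}$.
There is a connected finite \'etale cover $P'\rightarrow P$ such that $s(p)$ is non-degenerate for every closed point $p$ with connected preimage in $P'$.
\end{lem}
\begin{rem}\label{rspec}
Such closed points exist: apply Hilbert's irreducibility theorem to the composition of $P'\rightarrow P$ with a generically finite dominant map to an affine space.
If $P$ is rational, they include a dense set of rational points.
\end{rem}
\begin{proof}[Proof of Lemma \ref{lspec}]
The $\ell$-power division points of $s$ define an extension
\[
0\rightarrow T_{\ell}\cA\rightarrow T\rightarrow \Z_{\ell}\rightarrow 0
\]
of representations of $\pi_{1}(P)$.
The image $G$ of $\pi_{1}(P)$ in $\Aut(T)$ is a compact $\ell$-adic Lie group, so its Frattini subgroup $\Phi$ is open \cite[\S 10.6]{S}.
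Let $P'\rightarrow P$ be the cover with group $G/\Phi$.
If $p$ has connected preimage, the absolute Galois group of its residue field surjects onto $G/\Phi$, hence onto $G$.

Suppose that $0\neq\varphi\in \End(\cA_{p})$ kills $s(p)$.
Then $\varphi$ acts $G$-equivariantly on $V_{\ell}\cA$ and kills the class of the extension.
Put $F=\kappa(\eta)$.
By Faltings' theorem over finitely generated fields \cite{F}, this action comes from a non-zero element of $\End(\cA_{\eta})\otimes\Q_{\ell}$.
Since $\cA_{\eta}(F)$ is finitely generated, the Kummer map $\cA_{\eta}(F)\otimes \Q_{\ell}\rightarrow H^{1}(F,V_{\ell}\cA)$ is injective, so this element kills $s$.
Thus the linear map
\[
\End(\cA_{\eta})\otimes \Q\rightarrow \cA_{\eta}(F)\otimes\Q,\quad \psi\mapsto \psi(s)
\]
is not injective, contrary to the hypothesis.
\end{proof}

\begin{lem}\label{lcurves}
Given a family of surfaces on $X$, there are a finite extension $K/k$, an integer $g$, and a set $\cG$ of smooth curves in $M_{K}$ with Zariski dense union, such that every $\Gamma\in \cG$ has the following properties:
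\begin{enumerate}
\item $W_{\Gamma}=W\times_{M}\Gamma$ dominates $X$;
\item for any $n\geq 2g+1$ and any finite extension $K'/K$, the closed points of $\Gamma$ of degree $n$ on whose geometric points $\Gal(\kb/K')$ acts as $S_{n}$ are Zariski dense in $\Gamma^{(n)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $p\in M(\kb)$.
The points $m$ for which $e(W_{m})$ is not contained in the closure of $e(W_{p})$ form a dense open subset $O\subset M$.
Let $d=\dim M$, and embed a smooth compactification $\overline{M}$ by the square of a very ample line bundle.
A general linear space $\Lambda_{0}$ of codimension $d-1$ through $p$ cuts out a smooth connected curve $\Gamma_{0}$ which meets $O$ and is not a line.
Let $g$ be its genus.
The class $q-p$ is non-degenerate in the Jacobian when $q$ is the generic point of $\Gamma_{0}$.
By Lemma \ref{lspec}, the same holds for some $q\in (\Gamma_{0}\cap O)(\kb)$.
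Choose a hyperplane $\Lambda_{1}\subset \Lambda_{0}$ containing $p$ and $q$ but not $\Gamma_{0}$, and let $K$ be a field of definition for these data.

The linear spaces of codimension $d-1$ containing $\Lambda_{1}$ form a $\P^{d-1}$.
Those meeting $\overline{M}$ transversally form an open subset $P\ni[\Lambda_{0}]$.
They cut out smooth curves of genus $g$ through $p$ and $q$, which sweep out a dense subset of $\overline{M}$.
The section $q-p$ of the relative Jacobian is non-degenerate on the generic fiber, since a non-zero endomorphism of that fiber specializes to a non-zero endomorphism of the Jacobian of $\Gamma_{0}$.
By Remark \ref{rspec}, it is non-degenerate on a dense set of fibers $\overline{\Gamma}$ over $P(K)$.
Let $\cG$ consist of the corresponding curves $\Gamma=\overline{\Gamma}\cap M$.

The variety $W_{\Gamma}$ is irreducible and the closure of its image contains two distinct surfaces, which gives (1).
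For (2), note that $\overline{\Gamma}^{(n)}$ is a projective bundle over $\Pic^{n}_{\overline{\Gamma}}$.
The $K$-points of the base are dense, and they are classes of line bundles because $\overline{\Gamma}(K)\neq\emptyset$.
Each such line bundle is very ample, so the points of a general divisor in its linear system have geometric monodromy group $S_{n}$ \cite[III, \S 1]{ACGH}.
Hilbert's irreducibility theorem on each of these linear systems gives (2).
\end{proof}

The curves in $\cG$ need not pass through $n$ general points of $M$.
The next lemma shows that passing through one general point is enough.

\begin{lem}\label{lprod}
Consider a Lefschetz family, a dense open $V\subset X^{n}_{\C}$, and a connected finite \'etale cover $Y\rightarrow V$.
There is a dense open $M^{0}\subset M_{\C}$ with the following property.
If $\Gamma\subset M_{\C}$ is an irreducible curve meeting $M^{0}$ and $W_{\Gamma}$ dominates $X$, then
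\[
(W_{m_{1}}\times\cdots\times W_{m_{n}})\times_{X^{n}}Y
\]
is non-empty and connected for general $(m_{1},\ldots,m_{n})\in \Gamma^{n}$.
\end{lem}
\begin{proof}
We may assume that $Y\rightarrow V$ is Galois with group $G$.
For $x\in X^{n-1}$, let $V_{i,x}\subset X$ be the fiber of the projection $V\rightarrow X^{n-1}$ omitting the $i$-th factor.
This projection is topologically locally trivial over a dense open subset $B_{i}$.
Hence for $x\in B_{i}$ the image of $\pi_{1}(V_{i,x})$ is a normal subgroup $G_{i}\subset G$ independent of $x$.

We have $G=G_{1}\cdots G_{n}$.
Indeed, the surjection from $\pi_{1}(V|_{B_{1}})$ onto $G/G_{1}\cdots G_{n}$ factors through $\pi_{1}(B_{1})$.
The induced map is trivial on the general fibers of the $n-1$ analogous projections of $B_{1}\subset X^{n-1}$, so it is trivial by induction on $n$.

Consider the set of $(m,x)\in M\times B_{i}$ such that the pull-back of $Y$ to $W_{m}\cap e^{-1}(V_{i,x})$ has exactly $[G:G_{i}]$ components.
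It is constructible, and by the Lefschetz property its fiber over each $x$ is dense in $M$.
It therefore contains a dense open subset $O_{i}$.
Let $M^{0}$ be the intersection of the images of the $O_{i}$ in $M$.

For $\Gamma$ as in the statement, $O_{i}$ meets $\Gamma\times X^{n-1}$, which is dominated by $\Gamma\times W_{\Gamma}^{n-1}$.
So for general $(m_{1},\ldots,m_{n})\in\Gamma^{n}$ and each $i$, there is $w\in\prod_{j\neq i}W_{m_{j}}$ with $(m_{i},e(w))\in O_{i}$.
The monodromy group of $Y$ over the preimage of $V$ in $\prod_{j} W_{m_{j}}$ then contains every $G_{i}$, and so equals $G$.
\end{proof}

For a closed point $m\in M_{K}$ of degree $n$ with residue field $L$, the morphism $e$ induces
\[
\varepsilon_{m}\colon \Res_{L/K}W_{m}\rightarrow \Res_{L/K}X_{L}\rightarrow X_{K}^{(n)}.
\]
Over $\kb$, the source is $\prod_{i}W_{m_{i}}$, where $m_{1},\ldots,m_{n}$ are the geometric points of $m$.

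\begin{prop}\label{plift}
Consider a Lefschetz family, and let $K,g,\cG$ satisfy the conclusions of Lemma \ref{lcurves}.
Let $n\geq 2g+1$, let $V_{0}\subset X_{K}^{(n)}$ be a dense open subset, and let $Z_{j}\rightarrow V_{0}$ be finitely many geometrically connected finite \'etale covers of degree at least two.
Then there is a closed point $m\in M_{K}$ of degree $n$ such that the image of $\varepsilon_{m}$ meets $V_{0}$ and $\varepsilon_{m}$ does not lift to a $K$-rational map to any $Z_{j}$.
\end{prop}
\begin{proof}
Shrink $V_{0}$ so that its preimage $V\subset X^{n}$ is an $S_{n}$-torsor over it.
Let $K'/K$ be a finite extension over which all geometric components $Y$ of all the $Z_{j}\times_{V_{0}}V$ are defined.
By Lemmas \ref{lcurves} and \ref{lprod}, there is a closed point $m$ of degree $n$, with Galois group $S_{n}$ over $K'$, such that the pull-back of each $Y$ to $\prod_{i}W_{m_{i}}$ is non-empty and connected.

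Suppose that $\varepsilon_{m}$ lifts to $Z_{j}$.
Then one of these pull-backs has a section, so the corresponding $Y$ has degree one over $V$.
Over $K'$ we thus have $Z_{j}\simeq V/H$ for a proper subgroup $H\subset S_{n}$.
Let $F$ be the function field of $(\Res_{L/K}W_{m})_{K'}$.
The pull-back to $F$ of the torsor $V\rightarrow V_{0}$ corresponds to the \'etale algebra $L\otimes_{K}F$.
Its Galois group is $S_{n}$, because $F/K'$ is regular.
Hence its quotient by $H$ has no $F$-point, which is a contradiction.
\end{proof}

To prove the Hilbert property for $X_{K}^{(n)}$, it is enough to find, for any $V_{0}$ and $Z_{j}$ as in Proposition \ref{plift}, one point of $V_{0}(K)$ which lifts to no $Z_{j}(K)$.

\begin{thm}\label{t1}
Assume that $X_{\kb}$ is birational to a conic bundle over a rational surface.
Then there is a finite extension $K/k$ such that $X_{K}^{(n)}$ has the Hilbert property for all large $n$.
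\end{thm}
\begin{proof}
Let $\pi\colon X\dashrightarrow\P^{2}$ be the given map, restricted to its domain of definition.
By Tsen's theorem, the preimage of the generic line becomes rational over a finite extension of the function field of the dual plane.
We obtain a variety $M$ dominating the dual plane, an open subset $W\subset M\times\A^{2}$, and a morphism $e\colon W\rightarrow X$ identifying each $W_{m}$ with a dense open subset of the preimage of the line $\ell_{m}$.
For a connected finite \'etale cover $V'$ of a small open subset of $X$, the preimage of a general line under $V'\rightarrow\P^{2}$ is irreducible by Bertini's theorem.
The family is therefore Lefschetz.

Take $m$ as in Proposition \ref{plift}.
The variety $\varepsilon_{m}^{-1}(V_{0})$ is a dense open subset of $\A^{2n}_{K}$, and the pull-backs of the $Z_{j}$ to it have no section.
Hilbert's irreducibility theorem gives a $K$-point which lifts to none of them.
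\end{proof}

\section{Construction II}\label{C2}
We now replace the rational surfaces by elliptic surfaces.
Let $\Omega$ be an algebraically closed field of characteristic zero and $E$ an elliptic curve over $\Omega(u)$.
We call $s\in E(\Omega(u))$ {\it constant} if it is torsion or the pair $(E,s)$ comes from $\Omega$.

A section of an elliptic scheme over an open subset of $\A^{1}_{\Omega}$ which vanishes somewhere, but not identically, is non-constant.
Indeed, torsion subschemes are \'etale, and a constant section of a product which vanishes at one point is zero.
This is the mechanism behind the saliently ramified multi-sections of \cite{BT}.

\begin{lem}\label{lind}
Let $u_{1},\ldots,u_{n}$ be independent variables, and let $s_{i}$ be a non-constant point of an elliptic curve $E_{i}$ over $\Omega(u_{i})$.
Then $(s_{1},\ldots,s_{n})$ is non-degenerate in $\prod_{i} E_{i}$ over $\Omega(u_{1},\ldots,u_{n})$.
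\end{lem}
\begin{proof}
Otherwise, after renumbering, there is a relation $as_{1}=\sum_{i>1}\varphi_{i}(s_{i})$ with $a$ a non-zero integer and homomorphisms $\varphi_{i}\colon E_{i}\rightarrow E_{1}$ over an algebraic closure.
Since $s_{1}$ is not torsion, some $\varphi_{i}$ is an isogeny.
Then $j(E_{1})\in\Omega(u_{1})$ is algebraic over $\Omega(u_{i})$, so it lies in $\Omega$.
Identify $E_{1}$ with a curve $E_{0}/\Omega$ over a finite Galois extension $F$ of $\Omega(u_{1})$.
The maps $\varphi_{i}\colon E_{i}\rightarrow E_{0}$ are defined over the algebraic closure $\Omega'$ of $\Omega(u_{2},\ldots,u_{n})$, so
\[
s_{1}\in E_{0}(\Omega')\cap E_{0}(F)=E_{0}(\Omega).
\]
The character $\Gal(F/\Omega(u_{1}))\rightarrow\Aut(E_{0})$ defining the twist $E_{1}$ fixes this non-torsion point, hence is trivial.
Thus $s_{1}$ is constant, a contradiction.
\end{proof}

We use the following theorem of Corvaja-Demeio-Javanpeykar-Lombardo-Zannier.

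\begin{thm}[\cite{CDJLZ}, Theorem 1.3]\label{CDJLZ}
Let $A$ be an abelian variety over a number field $K$ and $\Sigma\subset A(K)$ a Zariski dense subgroup.
Given finitely many finite surjective non-\'etale morphisms $Y_{i}\rightarrow A$ with $Y_{i}$ normal and integral, some coset of a finite index subgroup of $\Sigma$ is disjoint from the images of all the $Y_{i}(K)$.
\end{thm}

\begin{prop}\label{pell}
Let $U\subset M\times \A^{1}$ be an open subset and $\cE\rightarrow U$ an elliptic scheme with a section $s$.
Suppose that $\cE\rightarrow M$ and $e\colon\cE\rightarrow X$ form a family of surfaces such that
\begin{enumerate}
\item on each geometric fiber $U_{m}$, the section $s$ vanishes somewhere but not identically;
\item the family given by $e\circ[N]$ is Lefschetz for every $N\geq 1$.
\end{enumerate}
Then there is a finite extension $K/k$ such that $X_{K}^{(n)}$ has the Hilbert property for all large $n$.
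\end{prop}
\begin{proof}
Take $K,g,\cG$ from Lemma \ref{lcurves}.
They serve equally for every $e\circ[N]$, since $[N]$ is surjective.
Let $n$, $V_{0}$, $Z_{j}$ be as in Proposition \ref{plift}, and put $N=(\max_{j}\deg Z_{j})!$.
Apply that proposition to $e\circ[N]$ to obtain a closed point $m$ with residue field $L$.
Set
\[
P=\Res_{L/K}U_{m},\quad \cA=\Res_{L/K}\cE_{m},
\]
and let $\varepsilon\colon\cA\rightarrow X^{(n)}_{K}$ be induced by $e$.
Then $P$ is open in $\A^{n}_{K}$ and $\cA\rightarrow P$ is an abelian scheme.
The section induced by $s$ is non-degenerate on the generic fiber $\cA_{\eta}$ by Lemma \ref{lind}.
The open set $\varepsilon^{-1}(V_{0})$ is non-empty, and $\varepsilon\circ[N]$ lifts to no $Z_{j}$.

Let $Z$ run over the normalizations of $\cA$ in the components of the pull-backs of the $Z_{j}$ by $\varepsilon$.
There are two cases.

If $Z_{\eta}\rightarrow\cA_{\eta}$ is not \'etale, then none of its geometric components is \'etale, as they are Galois conjugate.
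After shrinking $P$, every fiber $Z_{p}$ is normal and all its components are non-\'etale covers of $\cA_{p}$.

If $Z_{\eta}\rightarrow\cA_{\eta}$ is \'etale, then it has no rational point over the origin.
Otherwise it would be an isogeny of degree dividing $N$, so $[N]$ would factor through it and $\varepsilon\circ[N]$ would lift to some $Z_{j}$.
After shrinking $P$, the cover $Z\rightarrow \cA$ is \'etale and its restriction to the zero section has no section.

By Hilbert's irreducibility theorem and Lemma \ref{lspec}, there is $p\in P(K)$ such that $\cA_{p}$ meets $\varepsilon^{-1}(V_{0})$, the point $s(p)$ is non-degenerate, and no $Z_{p}$ of the second kind has a $K$-point over the origin.
Such a $Z_{p}$ has no $K$-point over $Na$ for any $a\in \cA_{p}(K)$ either.
Indeed, with that point as origin, its component would map to $\cA_{p}$ by $y\mapsto\varphi(y)+Na$, where $\varphi$ is an isogeny of degree dividing $N$.
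Writing $[N]=\varphi\psi$, we would get the $K$-point $\psi(-a)$ over the origin.

Finally, apply Theorem \ref{CDJLZ} to the group generated by $Ns(p)$ and the covers of the first kind.
We obtain a dense subset of $\cA_{p}(K)$ lifting to no $Z(K)$.
Any of its points in $\varepsilon^{-1}(V_{0})$ gives the required point of $V_{0}(K)$.
\end{proof}

To produce such families we use a theorem of Koll\'ar-Szab\'o.

\begin{thm}[\cite{KS,K1}]\label{KS}
Let $Y$ be a smooth projective rationally connected threefold over a field $F$ of characteristic zero, and let $y_{0},y_{1},y_{2}\in Y(F)$ be distinct.
Then there are a geometrically irreducible $F$-variety $M$ and a morphism $f\colon M\times\P^{1}\rightarrow Y$ with $f(M\times\{i\})=y_{i}$ for $i=0,1,2$.
\end{thm}

Assume now that $X$ is rationally connected and has a genus one fibration $\pi\colon X\rightarrow S$.
Let $X^{0}\rightarrow S^{0}$ be its restriction to a smooth dense open subset of $S$ over which it is smooth, and let $J\rightarrow S^{0}$ be the Jacobian.
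An ample line bundle $H$ of fiber degree $d$ defines a finite \'etale surjection
\[
\tau\colon X^{0}\rightarrow J,\quad x\mapsto \O(dx)\otimes H^{-1}.
\]
Choose $z\in X^{0}(\kb)$ with $\tau(z)=0$.
Apply Theorem \ref{KS} over $\kb(X\times X)$ to the two tautological points and to $z$, and spread out.
We get a smooth variety $M$ and a morphism $f\colon M\times\A^{1}\rightarrow X$ such that $f(m,2)=z$ and
\[
M\rightarrow X\times X,\quad m\mapsto (f(m,0),f(m,1))
\]
is dominant with geometrically irreducible generic fiber.
Shrinking $M$, we may assume that $f(m,0)$ lies in $X^{0}$, outside the fiber of $z$, and that $\tau(f(m,0))\neq0$.

Put $U=f^{-1}(X^{0})$ and $\cE=U\times_{S^{0}}X^{0}$, and let $e$ be the second projection.
Taking $f$ as the zero section identifies $\cE$ with $U\times_{S^{0}}J$.
We let $s=\tau\circ f$.

\begin{lem}\label{lgenusone}
These data satisfy the hypotheses of Proposition \ref{pell}.
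\end{lem}
\begin{proof}
The image $e(\cE_{m})$ is the preimage of the curve $\pi f(U_{m})$, and $e$ is dominant.
On $U_{m}$, the section $s$ vanishes at $2$ but not at $0$.

Let $V'\rightarrow V$ be a connected finite \'etale cover with $V\subset X^{0}_{\C}$.
The restriction of $e\circ[N]$ to the zero section is $f$, so it suffices to show that $U_{m}\times_{X}V'$ is connected for general $m$.
The scheme $M'=M\times_{X\times X}(V'\times V')$ is finite \'etale over a dense open subset $M_{V}\subset M$, and it is irreducible by the choice of $M$.
Its points are triples $(m,y_{0},y_{1})$, where $y_{i}\in U_{m}\times_{X}V'$ lies over $i\in U_{m}$.
The triples for which $y_{0}$ and $y_{1}$ lie on the same component form a constructible set surjecting onto $M_{V}$.
This set contains a dense open subset of $M'$, and hence the whole fiber over a general $m$.
This proves connectedness.
\end{proof}

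A general anticanonical pencil on the generic fiber turns a del Pezzo fibration birationally into a genus one fibration.
Proposition \ref{pell} therefore gives:

\begin{thm}\label{t2}
Assume that $X_{\kb}$ is rationally connected and birational to a genus one fibration or to a del Pezzo fibration of any degree.
Then there is a finite extension $K/k$ such that $X_{K}^{(n)}$ has the Hilbert property for all large $n$.
\end{thm}

\section{Genus one curves on a sextic double solid}\label{SDS}
This section is geometric, and the ground field is $\C$.
Let $\pi\colon X\rightarrow\P^{3}$ be the double cover $w^{2}=f$ branched along a smooth sextic surface $B$, and let $R\subset X$ be the ramification divisor.
The threefold $X$ is not birational to a genus one fibration \cite{CP}, but it is covered by the genus one curves lying over tangent lines to $B$.

\begin{lem}\label{lflex}
At a general point $b\in B$, the second fundamental form is non-degenerate, and each of the two asymptotic lines meets $B$ in $3b$ and three further distinct points.
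\end{lem}
\begin{proof}
The Gauss map of $B$ is finite, hence generically unramified, which gives the first assertion.
For the second we use the classical argument with focal points.
Let $F$ be a component of the surface of pairs $(b,\ell)$ with $\ell$ asymptotic at a general point $b$.
Since $B$ is not covered by lines, the lines of $F$ sweep out $\P^{3}$.
At a general point of $F$, write $\ell\cap B=\sum m_{i}p_{i}$ with $p_{1}=b$ and $m_{1}\geq3$, and put $D=\sum(m_{i}-1)p_{i}$.

As $B$ is smooth, $df$ induces a surjection $N_{\ell/\P^{3}}\rightarrow\O_{D}(6)$, whose kernel has rank two and degree $2-\deg D$.
The multiplicities $m_{i}$ are constant near our point of $F$.
Differentiating $f$ along the family thus shows that the normal vector fields coming from $F$ lie in this kernel.
They generate it at a general point of $\ell$, since the lines sweep out $\P^{3}$.
Hence $\deg D\leq 2$, which forces $m_{1}=3$ and $m_{i}=1$ for $i>1$.
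\end{proof}

Let $B^{0}\subset B$ be a dense open subset on which Lemma \ref{lflex} holds.
Let $I$ be the variety of pairs $(b,\ell)$ with $b\in B^{0}$ and $\ell\cap B=2b+\Delta$, where $\Delta$ is reduced and may contain $b$.
It is open in $\P(T_{B^{0}})$ and contains the asymptotic lines.
On the universal line $\cL\rightarrow I$ we have $f=u^{2}h$, where $u$ is the equation of the section $b$.
The double cover $\cC=\{v^{2}=h\}$ of $\cL$ is a smooth family of genus one curves over $I$, and $w=uv$ defines a morphism $c\colon\cC\rightarrow X$.

\begin{lem}\label{lsmooth}
The morphism $c$ is smooth outside $\{u=0\}$, and its general fiber is irreducible.
\end{lem}
\begin{proof}
Outside $\{u=0\}$, the morphism $c$ is the base change of $\cL\rightarrow\P^{3}$ by $\pi$, and $\cL$ is open in the hypersurface
\[
\Bigl\{(b,x)\in B\times\P^{3}\Bigm| \sum x_{i}\partial_{i}f(b)=0\Bigr\}.
\]
The differential of this equation along $B$ is the second fundamental form at $b$ paired with the direction of $x$.
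It is non-zero for $b\in B^{0}$ and $x\neq b$, which gives smoothness.
The locus $\{u=0\}$ maps into $R$, so a general fiber of $c$ is open in the preimage of a general plane under the Gauss map.
That curve is irreducible by Bertini's theorem.
\end{proof}

\begin{prop}\label{plef}
Let $V\subset X$ be a dense open subset and $V'\rightarrow V$ a connected finite \'etale cover.
Let $C$ be a general fiber of $\cC\rightarrow I$.
Then $\widetilde{C}\times_{X}V'$ is connected for every connected finite \'etale cover $\widetilde{C}\rightarrow C$.
\end{prop}
\begin{proof}
We may assume that $V'\rightarrow V$ is Galois with group $G$.
Put $C^{0}=C\cap c^{-1}(V)$, and let $H\subset G$ be the image of the kernel of $\pi_{1}(C^{0})\rightarrow\pi_{1}(C)$.
This kernel lies in the fundamental group of the preimage of $C^{0}$ in any $\widetilde{C}$, so it suffices to prove $H=G$.

Over a dense open $I'\subset I$, the pair $(\cC,c^{-1}(V))$ is topologically locally trivial.
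The kernel above thus has normal image in $\pi_{1}(c^{-1}(V)|_{I'})$.
The latter group surjects onto $G$, since $c$ has irreducible general fiber.
Hence $H$ is normal in $G$.

Let $D\subset X\setminus V$ be a prime divisor.
The curve $c(C)$ is the full preimage of a line, so it meets $D$.
We claim that some point of $C$ with $u\neq0$ maps to $D$.
If $D=R$, take a point over $\Delta\setminus\{b\}$.
If $D\neq R$, this holds because the point of $R$ over the general point $b$ is not in $D$.
By Lemma \ref{lsmooth}, the divisor $c^{-1}(D)$ therefore has a reduced component which dominates both $I$ and $D$.
The general fiber $C$ meets this component transversally, so $H$ contains the image of a meridian of $D$.
Since the Fano threefold $X$ is simply connected, such meridians normally generate $\pi_{1}(V)$, and $H=G$.
\end{proof}

\section{Construction III}\label{C3}
Let $X$ be a smooth sextic double solid over $k$, with the notation of Section \ref{SDS}.
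As in \cite{BT,CT}, the two points of a fiber of $\cC$ over $b$ provide a saliently ramified bisection.
This bisection $T=\{u=0\}\subset\cC$ is open in the double cover $Q$ of $\P(T_{B^{0}})$ branched along the asymptotic directions.
The morphism $Q\rightarrow B^{0}$ is a smooth conic bundle.

Let $M\subset T\setminus\{v=0\}$ be a small dense open subset.
The conic bundle $M\times_{B^{0}}Q\rightarrow M$ has the diagonal section, whose complement we may identify with $M\times \A^{1}$.
Let $U\subset M\times\A^{1}$ be the preimage of $T\subset Q$.
Set $\cE=U\times_{I}\cC$, and let $e\colon\cE\rightarrow X$ be induced by $c$.
We take the tautological point $(u=0,v)$ as the zero section and the point $(u=0,-v)$ as $s$.

\begin{lem}\label{lsds}
These data satisfy the hypotheses of Proposition \ref{pell}.
\end{lem}
\begin{proof}
If $m\in M$ lies over $b$, then $\pi e(\cE_{m})$ is dense in the tangent plane at $b$.
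Thus $e(\cE_{m})$ is a surface, and $e$ is dominant.
On $U_{m}$, the section $s$ vanishes exactly where $v=0$, that is, at the two asymptotic lines.
These belong to $U_{m}$ by Lemma \ref{lflex}.
For general $m$, the surface $\cE_{m}$ contains a general fiber $C$ of $\cC\rightarrow I$.
By Proposition \ref{plef}, the pull-back by $e\circ[N]$ of a given connected cover is already connected over $C$, hence it is connected over $\cE_{m}$.
\end{proof}

\begin{thm}\label{t3}
Let $X$ be a smooth Fano threefold over a number field $k$.
Then there are a finite extension $K/k$ and an integer $n_{0}$ such that $X_{K}^{(n)}$ has the Hilbert property for all $n\geq n_{0}$.
\end{thm}
\begin{proof}
For sextic double solids, this follows from Proposition \ref{pell} and Lemma \ref{lsds}.
Every other smooth Fano threefold is geometrically birational to a fibration in curves of genus at most one, so Theorem \ref{t1} or Theorem \ref{t2} applies.

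We recall how this last fact follows from the classification \cite{IP} (see also \cite{CP}).
A Fano threefold of Picard number at least two is a conic bundle or the blow-up of another smooth Fano threefold, so we may assume that the Picard number is one.
If the index is at least three, $X$ is rational.
If it is two, use a general net in $|-\frac{1}{2}K_{X}|$.
In index one, genus $2$ gives the sextic double solids.
In genus $3$, project from a line in the quartic, or in the quadric of which $X$ is a double cover.
In genus $4$, the threefold is an intersection of a quadric and a cubic, and we project from a plane in the quadric.
In genus $6$, projection from a line gives a birational map onto such an intersection.
Finally, $X$ is birational to a conic bundle in genus $5$ and $8$, and is rational in genus $7$, $9$, $10$ and $12$.
\end{proof}

For potential density alone, there is a small explicit bound.

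\begin{thm}\label{t4}
Let $X$ be a smooth Fano threefold over a number field.
Then rational points are potentially dense on $X^{(n)}$ for every $n\notin\{1,3,5,7\}$.
\end{thm}
\begin{proof}
By \cite{HaT,BT}, we may assume that $X$ is a sextic double solid.
Even $n$ follow from the case $n=2$ proved in \cite{HT2}, so let $n\geq9$.
Choose $b\in B^{0}(\kb)$, and let $\Gamma$ be the normalization of a component through $b$ of the tangent plane section at $b$.
That section is a singular plane sextic, so $\Gamma$ has genus at most $9$.

As in \cite{CT}, Tsen's theorem shows that the conic bundle $Q$ is generically trivial over $\Gamma_{\kb}$.
The construction above thus gives a dense open $U\subset\Gamma\times\A^{1}$, an elliptic scheme $\cE\rightarrow U$ with a section $s$, and a morphism $\cE\rightarrow X$.
This morphism is dominant, since the finiteness of the Gauss map forces the tangent planes to vary along $\Gamma$.

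Rational points are potentially dense on $U^{(n)}$, because $n$ is at least the genus of $\Gamma$ \cite{BJL}.
Over the locus of reduced cycles, $\cE^{(n)}\rightarrow U^{(n)}$ is an abelian scheme.
The section induced by $s$ is non-degenerate on its generic fiber, by Lemma \ref{lind} with $\Omega$ an algebraic closure of $\kb(\Gamma^{n})$.
The multiples of this section therefore carry a dense set of rational points of $U^{(n)}$ to a dense set in $\cE^{(n)}$, which dominates $X^{(n)}$.
\end{proof}

\end{document}
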